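\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On Abel weights and instability of group actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C^1$-structurally stable action of a finitely generated group by $C^{1+\alpha}$ circle diffeomorphisms, without finite orbits, is expanding on its minimal set. No assumption is made on the group or on its relations.
\end{abstract}

\maketitle

\section{Motivation and main results}

Let $\Gamma$ be a finitely generated group and let $\rho$ be an action of $\Gamma$ by orientation-preserving diffeomorphisms of the circle $\T=\R/\Z$. If $\rho$ has no finite orbit, then it has a unique \textit{minimal set} $\Lambda$. This set is either the whole circle or a Cantor set, and in the second case it is called \textit{exceptional} (see \cite{Ghys}, \cite{NavasBook}).

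A point $x\in\Lambda$ is \textit{expandable} if $\rho(\gamma)'(x)>1$ for some $\gamma\in\Gamma$. We call the action \textit{hyperbolic on $\Lambda$} if every point of $\Lambda$ is expandable. By compactness, the expansion is then uniform.

Two actions are $C^1$-close if their restrictions to a fixed finite generating set are. The action $\rho$ is \textit{$C^1$-structurally stable} if every sufficiently $C^1$-close action of $\Gamma$ by $C^1$ diffeomorphisms is topologically conjugate to $\rho$. The conjugacy is not required to be close to the identity.

For a single diffeomorphism, $C^1$-structural stability implies hyperbolicity by a theorem of R. Ma\~n\'e \cite{Mane}. D. Sullivan \cite{Sullivan} proved an analogous statement for non-rigid Kleinian groups. In the opposite direction, he showed that an expanding action which satisfies an additional combinatorial axiom is stable on its limit set. M. Kapovich, S. Kim and J. Lee \cite{KKL} gave a detailed proof and a generalization of this last result. Sullivan's work leads to the following question (compare the problem list of A. Navas \cite{NavasList}).

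\smallskip
\textit{Is a $C^1$-structurally stable group of circle diffeomorphisms hyperbolic on its minimal set? In particular, is this so when the minimal set is exceptional?}
\smallskip

There are two difficulties. First, a perturbation has to respect all the relations of $\Gamma$, so the generators cannot be modified locally and independently. Second, little is known about non-expandable points. B. Deroin, V. Kleptsyn and A. Navas \cite{DKN18} showed that they are fixed points of parabolic elements for real-analytic groups with an exceptional minimal set, and for analytic free groups that are locally discrete. Their methods require much more than a H\"older derivative, and we do not use any structure theory of this kind.

Throughout the paper we assume that
\begin{itemize}
\item \textit{the group $\Gamma$ is finitely generated,}
\item \textit{the action preserves orientation,} and
\item \textit{there is no finite orbit.}
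\end{itemize}
The action need not be faithful. The last assumption cannot be dropped, since a finite group of rotations is stable and expands no point.

Our main result answers the question for all actions with H\"older continuous derivatives.

\begin{theorem}\label{th.main}
Let $\rho$ be an action by $C^{1+\alpha}$ diffeomorphisms, where $\alpha>0$. If $\rho$ is $C^1$-structurally stable, then it is hyperbolic on its minimal set.
\end{theorem}

The theorem covers both exceptional minimal sets and minimal actions. Together with Sullivan's expansion argument (see \cite{DKN09}), it has the following consequence.

\begin{corollary}\label{cor.measure}
Let $\rho$ be a $C^1$-structurally stable action of class $C^{1+\alpha}$. If $\Lambda$ is exceptional, then it has Lebesgue measure zero. If $\Lambda=\T$, then the action is ergodic with respect to Lebesgue measure.
\end{corollary}

To formulate the more precise results we need a construction.

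\smallskip
\textbf{Blow-ups.} A point of $\Lambda$ is \textit{two-sided} if it is not an endpoint of a component of $\T\setminus\Lambda$. An action $\tilde\rho$ is a \textit{blow-up of $\rho$ along the orbit $\Gamma z$} if there is a continuous monotone map $\pi:\T\to\T$ of degree one with $\pi\circ\tilde\rho(\gamma)=\rho(\gamma)\circ\pi$ for all $\gamma$, whose non-degenerate fibers are exactly those over $\Gamma z$. A blow-up is an action of the same group, so the relations cause no trouble.

\begin{theorem}\label{th.measure}
Let $\rho$ be a $C^1$ action which preserves a probability measure. Then $\rho$ is a $C^1$-limit of blow-ups that are not conjugate to $\rho$.
\end{theorem}

\begin{theorem}\label{th.general}
Let $\rho$ be a $C^{1+\alpha}$ action which preserves no probability measure. If $\Lambda$ contains a non-expandable point, then $\rho$ is a $C^1$-limit of blow-ups along orbits of two-sided hyperbolic fixed points in $\Lambda$. None of these blow-ups is conjugate to $\rho$.
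\end{theorem}

Theorem \ref{th.main} follows at once from these two statements. Note that the perturbations are only of class $C^1$. Note also that the H\"older condition is essential to our proof of Theorem \ref{th.general}. We do not settle the question for actions that are merely $C^1$ and have no invariant measure.

\smallskip
\textbf{Abel weights.} A blow-up is $C^1$-close to $\rho$ when the lengths of the inserted intervals are summable and transform almost like the derivative. For general groups this version of the construction of Denjoy and Herman is due to S.-h. Kim and T. Koberda \cite[Theorem 2.2]{KK}. See also \cite{KMST} for actions whose orbits have subexponential growth. In Theorem \ref{th.general} the orbits may grow exponentially, and the problem is to find an orbit which carries suitable lengths.

The natural candidates are the terms $\rho(\gamma)'(z)$ of the Poincar\'e series, damped by an Abel factor $e^{-\beta|\gamma|}$. Such factors are used in \cite{DKN07} to produce Lipschitz conjugates, and slowly varying corrections of Poincar\'e series go back to S. J. Patterson \cite{Patterson}. A constant rate $\beta$ does not give a continuous derivative. We therefore let the rate at each step depend on the current size of the weight.

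We do not blow up the non-expandable point itself, because we have no bound on the growth of its orbit. We use it instead to construct a weakly hyperbolic fixed point $z$ (Proposition \ref{prop.weak}), and to show that no element close to the identity moves $z$ slightly (Lemma \ref{lem.discrete}). These two facts make the weights on $\Gamma z$ bounded and summable. The search for weak periodic points follows the spirit of \cite{Mane}, and it uses the hyperbolic times of V. Pliss \cite{Pliss}. The study of elements close to the identity near a hyperbolic point is familiar from the work of J. Rebelo \cite{Rebelo}. Counting orbit points through close returns is a device of \cite{DKN18}.

\section{Preliminary results}

Fix a finite symmetric generating set $S$ of $\Gamma$, and write $\gamma$ for $\rho(\gamma)$. For a word $w=s_n\cdots s_1$ in $S$ put $|w|=n$, $w_j=s_j\cdots s_1$ and $w_0=id$. We denote by $B(y,r)$ the closed arc with center $y$ and radius $r$. In the $C^{1+\alpha}$ case we may assume $\alpha\le 1$, and we choose $M\ge2$ and $C_0\ge2$ such that
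$$M^{-1}\le s'\le M,\qquad |\log s'(a)-\log s'(b)|\le C_0|a-b|^\alpha\qquad(s\in S).$$
Set $\kappa_0=(\log2)/(2C_0)$. We begin with the classical control of distortion.

\begin{lemma}\label{lem.dist}
Let $w$ be a word of length $n$, let $y\in\T$ and $r>0$, and suppose that
$$\kappa:=\sum_{j=0}^{n-1}\big(r\,w_j'(y)\big)^\alpha\le\kappa_0 .$$
Then for all $j\le n$ and $b,b'\in B(y,r)$ we have
$$\left|\log\frac{w_j'(b)}{w_j'(b')}\right|\le 2C_0\kappa\left(\frac{|b-b'|}{r}\right)^\alpha .$$
In particular, $\frac12 w_j'(y)\le w_j'\le 2w_j'(y)$ on $B(y,r)$.
\end{lemma}

\begin{proof}
We use induction on $j$. If the statement holds for all $i<j$, then $|w_i(b)-w_i(b')|\le2w_i'(y)|b-b'|$ for these $i$. Hence the left side is at most $C_0\sum_{i<j}(2w_i'(y)|b-b'|)^\alpha$, which gives the inequality. The last assertion is the case $b'=y$.
\end{proof}

If $g(z)=z$ and $g'(z)=\lambda^{-1}<1$, we can apply the lemma to the words $g^m$ and sum a geometric series. We obtain $\theta>0$ and $C>0$ such that
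\begin{equation}\label{eq.fixed}
\big|\log\big(\lambda^m(g^m)'(b)\big)\big|\le C|b-z|^\alpha\le\log2
\qquad(b\in B(z,\theta),\ m\ge0).
\end{equation}

The next two lemmas only need an action of class $C^1$.

\begin{definition}
A function $\ell:\Gamma z\to(0,\infty)$ is a \textit{$\delta$-admissible weight} if $\sum_y\ell(y)<\infty$ and, for every $s\in S$, the errors
$$e_s(y)=\log\frac{\ell(sy)}{s'(y)\,\ell(y)}$$
satisfy $|e_s(y)|\le\delta$ and tend to $0$ as $y$ leaves every finite subset of $\Gamma z$.
\end{definition}

We include a proof of the following form of the construction in \cite{KK}, because our orbits will have hyperbolic stabilizers.

\begin{lemma}\label{lem.blowup}
If $\Gamma z$ carries a $\delta$-admissible weight, then there is a $C^1$ blow-up $\tilde\rho$ along $\Gamma z$ such that, for all $s\in S$,
$$\sup|\tilde\rho(s)-\rho(s)|\le\delta,\qquad \sup|\log\tilde\rho(s)'-\log\rho(s)'|\le3\delta .$$
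\end{lemma}

\begin{proof}
Replace each $y\in\Gamma z$ by an interval $I_y$ of length $\ell(y)$, and let $\pi$ be the collapsing map. Let $\Psi_t$ be the flow on $[0,1]$ of the vector field $X(\xi)=\xi(1-\xi)(1-2\xi)$. Since $X'(0)=X'(1)=1$ and $|X'|\le1$, we have
$$\Psi_t'(0)=\Psi_t'(1)=e^t,\qquad|\log\Psi_t'|\le|t|.$$

Identify each $I_y$ affinely with $[0,1]$, and let $\gamma$ map $I_y$ to $I_{\gamma y}$ by $\Psi_{t(\gamma,y)}$, where
$$t(\gamma,y)=\log\frac{\gamma'(y)\,\ell(y)}{\ell(\gamma y)} .$$
Outside these intervals, let $\gamma$ act by $\pi^{-1}\gamma\pi$. As $t$ is a cocycle, this defines an action $\tilde\rho$ by homeomorphisms.

For $s\in S$ the derivative of $\tilde\rho(s)$ on $I_y$ is $s'(y)e^{e_s(y)}\Psi'_{-e_s(y)}$. It equals $s'(y)$ at both endpoints, and its logarithm differs from $\log s'(y)$ by at most $2|e_s(y)|$. Extend this derivative by $s'\circ\pi$ to a function $D_s$ on the new circle. Since $e_s(y)\to0$, the function $D_s$ is continuous. The map $\pi$ sends length on the complement of the intervals $I_y$ to length on $\T$. Thus the length of the image of any arc under $\tilde\rho(s)$ is the integral of $D_s$ over that arc. It follows that $\tilde\rho(s)$ is a $C^1$ diffeomorphism with derivative $D_s$.

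Finally, we may multiply $\ell$ by a small constant without changing the errors. After rescaling the new circle to length one, $\pi$ is then as close to the identity as we wish. The estimates follow.
\end{proof}

Let $q:\T\to\bar{\mathbb S}$ collapse the closure of each component of $\T\setminus\Lambda$ to a point, and let $\bar\rho$ be the induced minimal action on the circle $\bar{\mathbb S}$. If $\rho$ preserves a probability measure, then $\bar{\mathbb S}$ can be identified with $\R/\Z$ so that $\bar\rho$ acts by a dense group of rotations (see \cite{Ghys}, \cite{NavasBook}).

\begin{lemma}\label{lem.nonconj}
Let $\tilde\rho$ be a blow-up along the orbit of a two-sided point $z\in\Lambda$.
\begin{enumerate}
\item If $\rho$ preserves no probability measure, then $\tilde\rho$ is not conjugate to $\rho$.
\item If $\rho$ preserves a probability measure, the same conclusion holds provided that $z$ lies outside a countable set which depends only on $\rho$.
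\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset\bar{\mathbb S}$ be the countable set of points with non-degenerate $q$-fiber. The corresponding set for $\tilde q=q\pi$ is $E'=E\cup q(\Gamma z)$. It strictly contains $E$, because $z$ is two-sided.

Remove from the circle the interiors of the fibers of $\tilde q$. Every neighborhood of a remaining point contains the $\tilde q$-preimage of an open arc, and so it meets every $\tilde\rho$-orbit. Hence the remaining set is the unique minimal set of $\tilde\rho$. A conjugacy from $\tilde\rho$ to $\rho$ therefore sends fibers of $\tilde q$ to fibers of $q$. It induces a homeomorphism $\psi$ of $\bar{\mathbb S}$ which commutes with $\bar\rho$ and satisfies $\psi(E')=E$. In particular $\psi^k(E')\subsetneq E'$ for all $k\ge1$, so $\psi$ has infinite order.

Part (1). If $\psi^2$ has rational rotation number, then some power of $\psi$ has a non-empty set of fixed points. This set is closed and $\bar\rho$-invariant, so it is the whole circle, which is impossible. If the rotation number is irrational, then $\psi^2$ has a unique invariant probability measure. This measure has no atoms and is $\bar\rho$-invariant. It lifts to a $\rho$-invariant measure, a contradiction.

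Part (2). If $E$ is empty, then $\psi(E')=E$ is already impossible. Otherwise $\psi$ is a rotation, since it commutes with a dense group of rotations. From $\psi(E)\subset E$ we see that its angle lies in $E-E$. Then $\psi(q(z))\in E$ gives $q(z)\in E+E-E$, which holds for only countably many $z\in\Lambda$.
\end{proof}

We shall use the following theorem of Deroin, Kleptsyn and Navas \cite[Th\'eor\`eme F]{DKN07}.

\begin{theorem}\label{th.DKN}
A countable group of orientation-preserving $C^1$ circle diffeomorphisms with no invariant probability measure contains an element which has fixed points, all of them hyperbolic.
\end{theorem}

\section{Non-expandable points and weak fixed points}\label{sec.weak}

In this section $\rho$ satisfies the hypotheses of Theorem \ref{th.general}, and $x\in\Lambda$ is a non-expandable point. Every element fixing $x$ has derivative $1$ there, as one sees by considering also its inverse. So the \textit{height}
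$$H(\gamma x)=\gamma'(x)$$
is well defined on $\Gamma x$, and it satisfies
\begin{equation}\label{eq.height}
0<H\le1,\qquad H(\gamma a)=\gamma'(a)H(a).
\end{equation}

Let $f$ be an element given by Theorem \ref{th.DKN}. The $f$-orbit of a point of $\Lambda$ converges to a fixed point $p\in\Lambda$. Replacing $f$ by its inverse if necessary, we have $\mu=f'(p)>1$. We may assume that $f\in S$. Fix
$$0<\eps\le\tfrac1{10}\log\mu .$$
Constants are allowed to depend on $\eps$.

\begin{definition}
Let $T$ be a positive integer. A \textit{$T$-escape} is a triple $(y,a,u)$, where $y\in\Lambda$, $a\in\Gamma x$ and $u$ is a word of length at most $T$, such that
$$H(a)\le e^{-\eps T},\qquad u'(y)H(a)\ge e^{2\eps T}.$$
Its \textit{width} is $|y-a|/H(a)$. We denote by $r(T)$ the infimum of the widths of all $T$-escapes.
\end{definition}

Thus a $T$-escape expands $y$ much more than \eqref{eq.height} allows at the nearby point $a$.

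\begin{lemma}\label{lem.width}
For all large $T$ there exist $T$-escapes, and $r(T)\ge(\kappa_0/T)^{1/\alpha}$. Moreover, $r(T)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The orbit of $x$ accumulates at $p$. By \eqref{eq.fixed} applied to $f^{-1}$, there are $k\in\Gamma$, an open arc $W\ni x$ and a constant $D$ such that
$$D^{-1}\mu^{-m}\le(f^{-m}k)'\le D\mu^{-m}\quad\text{on }W,\qquad m\ge0.$$
Given a small $\delta>0$, choose $v\in\Gamma$ with $v(p)\in W$ and $|v(p)-x|\le\delta$. Put $m=\lfloor T/3\rfloor$ and
$$a=f^{-m}k(x),\qquad y=f^{-m}kv(p),\qquad u=f^mv^{-1}k^{-1}f^m .$$
Then $H(a)\le D\mu^{-m}$ and $u'(y)H(a)\ge D^{-2}\mu^m/v'(p)$. For large $T$ we have $|u|\le T$, and by the choice of $\eps$ the triple is a $T$-escape. Its width is at most $D^2\delta$. This proves that $r(T)\to0$.

Suppose now that a $T$-escape $(y,a,u)$ has width $\omega\le(\kappa_0/T)^{1/\alpha}$. By \eqref{eq.height},
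$$|y-a|\,u_j'(a)=\omega H(u_ja)\le\omega .$$
So Lemma \ref{lem.dist} applies on $B(a,|y-a|)$, and it gives $u'(y)H(a)\le2H(ua)\le2$. This is impossible for large $T$.
\end{proof}

We have no upper bound for the speed at which $r(T)$ tends to zero. The following observation, in the style of Borel's growth lemma, replaces such a bound. Since $\prod_{k\ge1}(1-2^{-k})>0$ and $r(2^k)\to0$, there are arbitrarily large $N$ such that
\begin{equation}\label{eq.borel}
r(2N)<\Big(1-\frac1N\Big)r(N),\qquad r(N)\le1 .
\end{equation}

\begin{proposition}\label{prop.weak}
For every sufficiently large $N$ satisfying \eqref{eq.borel} there are $g\in\Gamma$, a two-sided point $z\in\Lambda$ with $g(z)=z$ and $g'(z)<1$, and points $a_m\in\Gamma x$, $m\ge0$, such that
\begin{align}
|a_m-z|&\le\Big(1-\frac1{2N}\Big)r(N)\,H(a_m),\label{eq.close}\\
e^{-7\eps N}&\le\frac{H(a_{m+1})}{H(a_m)}\le\frac12 .\label{eq.ratio}
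\end{align}
\end{proposition}

\begin{proof}
Put $T=2N$. The constants in this proof do not depend on $N$. By \eqref{eq.borel} there is a $T$-escape $(y,a,u)$ of width less than $(1-1/N)r(N)$.

\textit{Step 1: normalizing the height.} Let $j\le|u|$ be the largest index such that $H(u_ia)\le e^{-\eps T}$ for all $i\le j$. Lemma \ref{lem.dist} applies to $u_j$ on $B(a,|y-a|)$, with $\kappa\le Te^{-\alpha\eps T}=o(1/N)$. If $j=|u|$, we would get $u'(y)H(a)\le2$. So $j<|u|$, and hence $H(u_ja)>e^{-\eps T}/M$. Replace $y$ and $a$ by $u_j(y)$ and $u_j(a)$, and delete the first $j$ letters of $u$. We then have $|u|\le T$ and
\begin{equation}\label{eq.normal}
\frac{e^{-\eps T}}M<H(a)\le e^{-\eps T},\quad u'(y)\ge\frac{e^{3\eps T}}2,\quad
\frac{|y-a|}{H(a)}\le\Big(1-\frac1N+o\Big(\frac1N\Big)\Big)r(N).
\end{equation}

\textit{Step 2: a hyperbolic time.} Let $n$ be the first index with $u_n'(y)e^{-\eps n}\ge\frac12e^{2\eps T}$. It exists by \eqref{eq.normal}, and $n\ge1$. Put $v=u_n$ and $P=v'(y)$. By the minimality of $n$,
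\begin{equation}\label{eq.P}
\tfrac12e^{2\eps T}\le P\le Me^{3\eps T},\qquad v_i'(y)\le Pe^{-\eps(n-i)}\quad(i\le n).
\end{equation}
Choose $r_1>0$ with $\sum_{i\ge1}(2r_1e^{-\eps i})^\alpha\le\kappa_0$. Then Lemma \ref{lem.dist} applies to $v$ on $B(y,2r_1/P)$. Consequently
$$v^{-1}\big(B(vy,r_1)\big)\subset B(y,2r_1/P).$$
On $B(vy,r_1)$ the derivative of $v^{-1}$ lies between $1/(2P)$ and $2/P$, and its logarithm is $\alpha$-H\"older with a constant independent of $N$.

\textit{Step 3: closing.} Since $\Lambda$ is compact and perfect, there is a finite family of open arcs with the following properties. Each arc meets $\Lambda$ and has its endpoints in $\Lambda$, and every ball of radius $r_1$ centered on $\Lambda$ contains one of them. For each of these arcs $U$, the sets $k^{-1}(U)$, $k\in\Gamma$, cover $\Lambda$. Take finite subcovers and a Lebesgue number. We obtain a finite set $F\subset\Gamma$ and $r_2>0$, both independent of $N$, such that
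$$k\big(B(y,r_2)\big)\subset U\subset B(vy,r_1)$$
for some $k\in F$ and some arc $U$ of the family.

Let $g=v^{-1}k$ and $V=B(y,r_2)$. For large $N$ we have
$$g(V)\subset v^{-1}(U)\subset B(y,2r_1/P)\subset V .$$
For a constant $C$ we have $1/(CP)\le g'\le C/P\le\frac12$ on $V$, and $\log g'$ is $\alpha$-H\"older on $V$ with constant $C$. So $g$ has a fixed point $z\in v^{-1}(U)$ which attracts all of $V$. It lies in $\Lambda$, because $z=\lim g^m(y)$. The two endpoints of $v^{-1}(U)$ belong to $\Lambda\cap V$ and lie on different sides of $z$. Their iterates converge to $z$, so $z$ is two-sided.

\textit{Step 4: the points $a_m$.} By \eqref{eq.normal} we have $a\in V$ for large $N$. Put $a_m=g^m(a)$. Then $H(a_{m+1})/H(a_m)=g'(a_m)$, and \eqref{eq.ratio} follows from \eqref{eq.P}.

By \eqref{eq.normal} and \eqref{eq.P} we have $|z-y|/H(a)=O(e^{-\eps T})$. This is $o(1/N)\,r(N)$ by the lower bound in Lemma \ref{lem.width}. Hence
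$$\frac{|a-z|}{H(a)}\le\Big(1-\frac1N+o\Big(\frac1N\Big)\Big)r(N).$$
In particular $|a-z|\le e^{-\eps T}$. On the arc between $a$ and $z$, the oscillation of $\log(g^m)'$ is therefore at most
$$C\sum_{i\ge0}\big(2^{-i}e^{-\eps T}\big)^\alpha=o(1/N),$$
uniformly in $m$. Since $H(a_m)=(g^m)'(a)H(a)$, the mean value theorem gives \eqref{eq.close}.
\end{proof}

Now fix $N$, $g$, $z$ and $a_m$ as in the proposition, and write $g'(z)=\lambda^{-1}$. The boundedness of $H$ forces a form of discreteness at $z$.

\begin{lemma}\label{lem.discrete}
There are $0<\eta<1/10$ and $R_0>0$ with the following property. If $0<R\le R_0$ and $\gamma\in\Gamma$ satisfy
$$|\log\gamma'|\le\eta\ \text{ on }B(z,R),\qquad|\gamma(z)-z|\le\eta R,$$
then $\gamma(z)=z$.
\end{lemma}

\begin{proof}
We first compare the height with the distance to $z$. By \eqref{eq.fixed}, the arc $g^m(B(z,\theta))$ contains $B(z,\theta\lambda^{-m}/2)$. By \eqref{eq.fixed} and \eqref{eq.height}, every point of $\Gamma x$ in this arc has height at most $2\lambda^{-m}$. Thus there is a constant $C_1$ such that
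\begin{equation}\label{eq.upper}
H(b)\le C_1|b-z|\qquad\text{for }b\in\Gamma x\cap B(z,\theta/2).
\end{equation}
On the other hand, put $c_1=e^{-7\eps N}$. For $0<t<H(a_0)$, let $b$ be the first $a_m$ with $H(a_m)\le t$. By \eqref{eq.close} and \eqref{eq.ratio},
\begin{equation}\label{eq.lower}
|b-z|\le t,\qquad H(b)\ge c_1t .
\end{equation}

Choose an integer $Q>\max(2,4C_1/c_1)$. Put $\eta=1/(20Q)$, and take $R_0<\min(\theta/2,H(a_0))$. Suppose that $\gamma$ is as in the statement and that $\tau=|\gamma(z)-z|>0$. Put $t=Q\tau$, so that $t\le R/20$.

On $B(z,3t)$ we have $|\gamma'-1|\le2\eta$, and $6\eta t<\tau/2$. So $\gamma$ moves all points of this arc in the same direction, by distances between $\tau/2$ and $3\tau/2$. It follows that $\gamma^{-1}$ moves the points of $B(z,t)$ in the opposite direction, by distances in the same range.

Take $b$ as in \eqref{eq.lower}, and iterate whichever of $\gamma^{\pm1}$ moves it towards $z$. After at most $2Q$ steps, all inside $B(z,t)$, we reach a point $b'$ with $|b'-z|\le2\tau$. By \eqref{eq.height},
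$$H(b')\ge e^{-2Q\eta}H(b)\ge\tfrac12c_1Q\tau>2C_1\tau .$$
This contradicts \eqref{eq.upper}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The case of an invariant measure}

Here the orbits in $\Lambda$ have polynomial growth, and a damping factor that depends only on the word length is enough.

\begin{proof}[Proof of Theorem \ref{th.measure}]
The group $A=\bar\rho(\Gamma)$ is an infinite, finitely generated group of rotations. The kernel of $\bar\rho$ fixes the perfect set $\Lambda$ pointwise, so its elements have derivative $1$ on $\Lambda$. Hence $A$ acts on $\Lambda$, and $a'(y)$ is well defined for $a\in A$ and $y\in\Lambda$. Let $|a|$ denote word length in $A$.

If $\bar\rho(s)$ has finite order, then $\log(s^n)'$ is bounded on $\Lambda$. Otherwise $s$ has irrational rotation number and is uniquely ergodic. In that case $\frac1n\log(s^n)'$ converges uniformly on $\T$ to a constant, which is $0$ because $\int(s^n)'=1$. As $A$ is abelian, we conclude that $|\log a'|=o(|a|)$ uniformly on $\Lambda$.

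Choose a two-sided point $z\in\Lambda$ outside the countable set of Lemma \ref{lem.nonconj}. The map $a\mapsto az$ is injective on $A$. Since $A$ has polynomial growth, the sequence
$$G(n)=\log\sum_{|a|=n}a'(z)+2\log(n+1)$$
is $o(n)$. Given $\delta>0$, put
$$\varphi(n)=\inf_{0<t\le\delta}\Big(tn+\sup_{k\ge0}\big(G(k)-tk\big)\Big).$$
Then $\varphi\ge G$, and $\varphi$ is concave, non-decreasing, $\delta$-Lipschitz and $o(n)$. In particular its increments tend to $0$. Therefore
$$\ell(az)=a'(z)e^{-\varphi(|a|)}$$
is a $\delta$-admissible weight. Lemmas \ref{lem.blowup} and \ref{lem.nonconj} finish the proof.
\end{proof}

\subsection{The general case}

We return to the setting of Section \ref{sec.weak}. Put
$$\beta=11\eps,\qquad\chi(h)=\beta\min(1,h^\alpha)\quad(h>0).$$
To a word $w=s_n\cdots s_1$ we associate the damped derivatives
$$h_0=1,\qquad h_{j+1}=s_{j+1}'(w_jz)\,h_j\,e^{-\chi(h_j)} .$$
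Thus each step carries the Abel factor $e^{-\beta}$ while $h_j\ge1$, and the damping fades as $h_j$ tends to $0$. For $j\le n$ we have
\begin{equation}\label{eq.damped}
\frac{w_j'(z)}{w'(z)}=\frac{h_j}{h_n}\exp\Big(-\sum_{i=j}^{n-1}\chi(h_i)\Big).
\end{equation}
In particular $h_n\le w'(z)$. The function $\chi$ is chosen so that the damping controls the sums in Lemma \ref{lem.dist}.

\begin{lemma}\label{lem.sum}
Suppose that $B\ge1$ and $h_j\le B$ for all $j\le n$. Then, for every $k\le n$,
$$\sum_{j<k}\Big(h_n\frac{w_j'(z)}{w'(z)}\Big)^\alpha\le\frac{B^\alpha}{\alpha\beta}\exp\Big(-\alpha\sum_{i=k}^{n-1}\chi(h_i)\Big).$$
\end{lemma}

\begin{proof}
Put $E_j=\exp(-\alpha\sum_{i=j}^{n-1}\chi(h_i))$. By \eqref{eq.damped}, the $j$-th term on the left equals $h_j^\alpha E_j$. We have $h_j^\alpha\le B^\alpha\chi(h_j)/\beta$, and
$$E_{j+1}-E_j=E_j\big(e^{\alpha\chi(h_j)}-1\big)\ge\alpha\chi(h_j)E_j .$$
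Summing over $j<k$ gives the result.
\end{proof}

For $y\in\Gamma z$ define
$$L(y)=\sup\{h_{|w|}:\ w\text{ is a word with }w(z)=y\}.$$

\begin{proposition}\label{prop.bounded}
If the integer $N$ in Proposition \ref{prop.weak} is large enough, then $L$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $L$ is unbounded. We shall construct an $N$-escape of width less than $r(N)$, which is absurd.

Take $B_0\ge M^N$ with $B_0H(a_0)\ge2e^{2\eps N}$. Some word has a damped derivative at least $B_0$. Cut it at the first time this happens. We obtain a word $w$ of length $n$ with $h_n\ge B_0$ and $h_j\le h_n$ for all $j\le n$.

Since $h_{j+1}\le Mh_j$, we have $n\ge N$, and $h_j\ge1$ for $n-N\le j\le n$. Put $k=n-N$. Each of the last $N$ steps carries the full factor $e^{-\beta}$. So \eqref{eq.damped} and Lemma \ref{lem.sum}, with $B=h_n$, give
\begin{equation}\label{eq.history}
\frac{w_k'(z)}{w'(z)}\le e^{-\beta N},\qquad
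\sum_{j<k}\Big(\frac{w_j'(z)}{w'(z)}\Big)^\alpha\le\frac{e^{-\alpha\beta N}}{\alpha\beta}.
\end{equation}

We have $w'(z)H(a_0)\ge B_0H(a_0)\ge2e^{2\eps N}$. By \eqref{eq.ratio} we can therefore choose $m$ with
\begin{equation}\label{eq.level}
2e^{2\eps N}\le w'(z)H(a_m)\le2e^{9\eps N}.
\end{equation}
By \eqref{eq.close}, the point $a_m$ lies in $B(z,H(a_m))$. Apply Lemma \ref{lem.dist} to $w_k$ on this arc. By \eqref{eq.history} and \eqref{eq.level},
$$\kappa\le\frac{2^\alpha}{\alpha\beta}\,e^{-2\alpha\eps N}=o(1/N).$$
This bound depends only on $\alpha$, $\eps$ and $N$.

Let $y=w_k(z)$ and $a=w_k(a_m)$, and let $u$ consist of the last $N$ letters of $w$. For large $N$ we obtain
$$H(a)\le2w_k'(z)H(a_m)\le4e^{-2\eps N}\le e^{-\eps N}$$
and
$$u'(y)H(a)=w'(z)H(a_m)\,\frac{w_k'(a_m)}{w_k'(z)}\ge e^{2\eps N}.$$
So $(y,a,u)$ is an $N$-escape. By the mean value theorem and \eqref{eq.close}, its width is at most
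$$\big(1+o(1/N)\big)\frac{|z-a_m|}{H(a_m)}\le\big(1+o(1/N)\big)\Big(1-\frac1{2N}\Big)r(N)<r(N).\qedhere$$
\end{proof}

From now on $N$ is fixed so that Proposition \ref{prop.bounded} holds, and $B=\sup L\ge1$.

\begin{proposition}\label{prop.count}
There is a constant $C_3$ such that, for $0<t\le B$,
$$\#\{y\in\Gamma z:\ L(y)\ge t\}\le C_3/t .$$
\end{proposition}

\begin{proof}
We first find constants $\theta_1,C_2>0$ and, for each $y\in\Gamma z$, an element $\phi_y\in\Gamma$ with $\phi_y(z)=y$ and
\begin{equation}\label{eq.chart}
\frac{L(y)}{2\lambda}\le\phi_y'(z)\le L(y),\qquad
\left|\log\frac{\phi_y'(b)}{\phi_y'(z)}\right|\le C_2|b-z|^\alpha\quad\text{on }B(z,\theta_1).
\end{equation}

Choose a word $w$ of length $n$ with $w(z)=y$ and $h_n\ge L(y)/2$. Put $\sigma=h_n/w'(z)\le1$. All the $h_j$ are at most $B$, so Lemma \ref{lem.sum} gives
$$\sum_{j<n}(\sigma w_j'(z))^\alpha\le K:=\frac{B^\alpha}{\alpha\beta}.$$
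Fix $\theta_2>0$ with $\theta_2^\alpha K\le\kappa_0$. By Lemma \ref{lem.dist},
$$\left|\log\frac{w'(b)}{w'(z)}\right|\le2C_0K\Big(\frac{|b-z|}\sigma\Big)^\alpha\quad\text{on }B(z,\theta_2\sigma).$$
Choose $m\ge0$ with $\sigma/\lambda<\lambda^{-m}\le\sigma$, and put $\phi_y=wg^m$. By \eqref{eq.fixed} we have $|g^m(b)-z|\le2\sigma|b-z|$ on $B(z,\theta)$. Hence \eqref{eq.chart} holds with $\theta_1=\min(\theta,\theta_2/2)$ and with $C_2$ independent of $y$.

Next we show that points with nearly equal values of $\phi_y'(z)$ are well separated. Take $\eta$ and $R_0$ from Lemma \ref{lem.discrete}. Fix $0<R\le R_0$ with
$$4R\le\theta_1,\qquad C_2(4R)^\alpha\le\eta/3,\qquad16RB<1.$$
Let $y_1,y_2\in\Gamma z$, write $D_i=\phi_{y_i}'(z)$, and suppose that
$$|\log(D_1/D_2)|\le\eta/3,\qquad|y_1-y_2|\le\tfrac12\eta RD_2 .$$
Then, by \eqref{eq.chart},
$$\phi_{y_1}\big(B(z,R)\big)\subset B(y_2,2RD_2)\subset\phi_{y_2}\big(B(z,4R)\big).$$
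It follows that $\gamma=\phi_{y_2}^{-1}\phi_{y_1}$ satisfies $|\log\gamma'|\le\eta$ on $B(z,R)$, and
$$|\gamma(z)-z|\le e^{\eta/3}\,\frac{|y_1-y_2|}{D_2}\le\eta R .$$
By Lemma \ref{lem.discrete} we have $\gamma(z)=z$, that is, $y_1=y_2$.

Thus, for every $D>0$, the points $y$ with $D\le\phi_y'(z)\le e^{\eta/3}D$ lie at mutual distances at least $\eta RD/2$. Their number is $O(1/D)$, uniformly for $D\le B$. By \eqref{eq.chart}, a point with $L(y)\ge t$ has $t/(2\lambda)\le\phi_y'(z)\le B$. Summing over $D=e^{i\eta/3}t/(2\lambda)$, $i\ge0$, gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.general}]
Let $s\in S$ and $y\in\Gamma z$. Appending $s$ to words which almost realize $L(y)$, we get
$$L(sy)\ge s'(y)L(y)e^{-\chi(L(y))}.$$
The same inequality for $s^{-1}$ at the point $sy$ bounds $L(sy)$ from above. Therefore
\begin{equation}\label{eq.error}
\left|\log\frac{L(sy)}{s'(y)L(y)}\right|\le\max\big\{\chi(L(y)),\chi(L(sy))\big\}\le\beta .
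\end{equation}
By Proposition \ref{prop.count}, $L(y)\to0$ as $y$ leaves every finite set. Hence so does the left side of \eqref{eq.error}.

The function $L$ need not be summable, but a logarithmic correction suffices. For a large constant $A$ put
$$\ell(y)=\frac{L(y)}{\big(A+\log(B/L(y))\big)^2}.$$
By Proposition \ref{prop.count}, the points with $2^{-k-1}B<L(y)\le2^{-k}B$ contribute at most $2C_3/(A+k\log2)^2$ to $\sum\ell(y)$. So $\ell$ is summable.

By \eqref{eq.error} we have $|\log L(sy)-\log L(y)|\le\log M+\beta$. The denominator in $\ell$ therefore adds to the error in \eqref{eq.error} at most
$$\frac{2(\log M+\beta)}{A+\log\big(B/\max\{L(y),L(sy)\}\big)} .$$
This quantity tends to $0$ along the orbit, and it is at most $\beta$ if $A$ is large. We conclude that $\ell$ is a $22\eps$-admissible weight on $\Gamma z$.

Since $\eps$ can be taken arbitrarily small, Lemma \ref{lem.blowup} gives blow-ups arbitrarily $C^1$-close to $\rho$. Each of them is along the orbit of a two-sided hyperbolic fixed point in $\Lambda$. By Part (1) of Lemma \ref{lem.nonconj}, none of them is conjugate to $\rho$.
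\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
By Theorem \ref{th.measure}, a stable action preserves no probability measure. By Theorem \ref{th.general}, its minimal set then contains no non-expandable point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.measure}]
By Theorem \ref{th.main} and compactness, we may enlarge $S$ so that each $y\in\Lambda$ has some $s\in S$ with $s'(y)\ge\nu$, for a fixed $\nu>1$. Choosing such letters successively, we obtain words $w_n$ with $w_j'(y)\le\nu^{j-n}w_n'(y)$ for $j\le n$. By Lemma \ref{lem.dist} there is $r_0>0$ with the following property. The word $w_n$ maps the shrinking arc $B(y,2r_0/w_n'(y))$ over $B(w_ny,r_0)$, and its derivative there stays within a factor $2$ of $w_n'(y)$.

Let $Z\subset\Lambda$ be an invariant set of positive measure, and let $y$ be a density point of $Z$. Then the measure of $B(w_ny,r_0)\setminus Z$ tends to $0$. Passing to a convergent subsequence of $w_n(y)$, we find an arc in which $Z$ has full measure. If $\Lambda$ is a Cantor set, this is impossible, so $\Lambda$ has measure zero. If $\Lambda=\T$, finitely many images of that arc cover the circle, so $Z$ has full measure.
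\end{proof}

\begin{thebibliography}{99}

\bibitem{DKN07} B. Deroin, V. Kleptsyn and A. Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. \textbf{199} (2007), 199--262.

\bibitem{DKN09} B. Deroin, V. Kleptsyn and A. Navas, \emph{On the question of ergodicity for minimal group actions on the circle}, Mosc. Math. J. \textbf{9} (2009), 263--303.

\bibitem{DKN18} B. Deroin, V. Kleptsyn and A. Navas, \emph{On the ergodic theory of free group actions by real-analytic circle diffeomorphisms}, Invent. Math. \textbf{212} (2018), 731--779.

\bibitem{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem{KKL} M. Kapovich, S. Kim and J. Lee, \emph{Structural stability of meandering-hyperbolic group actions}, arXiv:1904.06921.

\bibitem{KK} S.-h. Kim and T. Koberda, \emph{Integrability of moduli and regularity of Denjoy counterexamples}, arXiv:1908.06568.

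\bibitem{KMST} S.-h. Kim, N. Matte Bon, M. de la Salle and M. Triestino, \emph{Subexponential growth and $C^1$ actions on one-manifolds}, arXiv:2410.02614.

\bibitem{Mane} R. Ma\~n\'e, \emph{A proof of the $C^1$ stability conjecture}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{66} (1987), 161--210.

\bibitem{NavasBook} A. Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

\bibitem{NavasList} A. Navas, \emph{Group actions on 1-manifolds: a list of very concrete open questions}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018; arXiv:1712.06462.

\bibitem{Patterson} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{Pliss} V. A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. \textbf{8} (1972), 268--282.

\bibitem{Rebelo} J. C. Rebelo, \emph{Ergodic and rigidity properties for certain subgroups of $\mathrm{Diff}^\omega(S^1)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 433--453.

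\bibitem{Sullivan} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups}, Acta Math. \textbf{155} (1985), 243--260.

\end{thebibliography}

\end{document}
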